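\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\Lie}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{On all polynomial and analytic tensor invariants of the Euler, Lagrange and Kovalevskaya tops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the polynomial and real analytic tensor invariants of the Euler, Lagrange and Kovalevskaya tops, with no restriction on valence or degree. They are the tensors over the ring of first integrals which are annihilated by two or three explicit nilpotent matrices. Invariant differential forms and multivector fields form free modules, and we give their bases. The Lagrange top has an invariant 3-form with quadratic coefficients which cannot be built from the first integrals. The Kovalevskaya top has no such 3-form of any degree.
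\end{abstract}

\section{Introduction}
Let $X$ be the vector field of a polynomial system $\dot x=X(x)$ in $n$ variables. Its tensor invariants are the solutions of
\begin{equation}\label{inv}
\Lie_XT=0\,.
\end{equation}
They include first integrals, symmetry fields, invariant Poisson bivectors and integral invariants \cite{koz19}. Near a Liouville torus, equation (\ref{inv}) was studied by Bogoyavlenskij \cite{bog96} in action-angle variables. That theory does not say which solutions are polynomial or analytic on the whole phase space. Necessary conditions in terms of Kovalevskaya exponents are given in \cite{koz92,zhao}.

Tsiganov \cite{ts24} solved (\ref{inv}) by computer for the three integrable tops, for tensors of valence at most three with components of degree at most three. He reported that in the Lagrange and Kovalevskaya cases all the invariant forms come from the first integrals, whereas several invariant multivector fields resisted such a construction. The Clebsch system was treated in the same way in \cite{ts25}, and one of the additional bivectors was explained by the scaling symmetry in \cite{ts26}. We know of no complete description for any of the three tops.

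Our main result, Proposition \ref{main}, describes the polynomial and analytic invariants of every type $(p,q)$ and every degree. Its hypotheses are verified for the three tops in Sections 2--4. It has the following consequences.
\begin{itemize}
\item Every invariant of the Euler top is generated by the first integrals, their differentials, the volume form $\Omega$ and the dual $n$-vector $\mathcal E$.
\item In the other two cases the invariant $k$-forms, and hence the invariant $(6-k)$-vector fields, form free modules over the ring of first integrals. We give bases. The ranks are
\[
\begin{array}{l|ccccc}
k&1&2&3&4&5\\ \hline
\mbox{Lagrange}&4&6&8&7&2\\
\mbox{Kovalevskaya}&4&6&4&6&2
\end{array}
\]
\item The observation of \cite{ts24} on covariant tensors of valence at most three holds in all degrees for the Kovalevskaya top. For the Lagrange top it holds in valence one and two, but fails for 3-forms already in degree two.
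\item The additional multivector fields provably cannot be obtained from the basic invariants. Two of the six generating bivectors of the Kovalevskaya top lie outside the module spanned by those listed in \cite{ts24}.
\end{itemize}

We restrict invariants by the monodromy of closed trajectories. This idea is due to Poincar\'e, and in complex time to Ziglin \cite{zig}. Commutative groups of the kind that appears below are familiar in differential Galois theory, see \cite{cr} and references therein. What we add is their exact computation for the tops, and a proof that the resulting tensors have no poles.

\subsection{Reduction of the invariance equation to linear algebra}
We work over $\C$; real invariants are the real and imaginary parts of complex ones. Give the momenta $M_i$ weight 1 and the components $\gamma_i$ of the vertical weight 2, and let $E$ be the corresponding Euler field. A tensor has weight $w$ if $\Lie_ET=wT$. The field $X$ has weight 1.

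For $n=6$ we have independent homogeneous integrals $f_1,\dots,f_4$ and a homogeneous field $Y$ with $[X,Y]=0$ and $Yf_i=0$. For the Euler top $n=3$ and there are two integrals; all terms with $Y$ are then omitted, and $X\wedge Y$ means $X$. Let $\R$ be the ring of polynomials in the $f_i$.

Call a set \emph{thin} if it lies in an algebraic set of codimension at least two. Regular and holomorphic functions extend across thin sets. Our first hypothesis is
\begin{itemize}
\item[(A)] $X\wedge Y$ vanishes only on a thin set and has the same weight as $\mathcal E\,df_1\cdots df_4$.
\end{itemize}
Both bivectors are tangent to the level surfaces. By (A) their ratio is a polynomial of weight zero, so
\begin{equation}\label{jac}
\mathcal E\,df_1\cdots df_4=\mathrm{const}\cdot X\wedge Y\,,\qquad \mathrm{const}\neq0\,.
\end{equation}
Hence $X$ and $Y$ preserve $\Omega$, the map $f$ is a submersion off a thin set, and preimages of thin sets are thin.

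Let $A,B$ be polynomial vector fields on the space of values of $f$. A bivector $P$ has the \emph{symbol} $(A,B)$ if
\[
P\,df_i=A(f_i)\,X+B(f_i)\,Y\,,\qquad i=1,\dots,4\,.
\]
Our convention is $(X\wedge Z)\,df_i=Z(f_i)X$. If $P$ is polynomial and has a symbol, then $\Lie_XP$ kills all $df_i$, so $\Lie_XP=g\,X\wedge Y$ with a polynomial $g$. Comparing weights gives a useful test:
\begin{equation}\label{test}
\mbox{if such a $P$ is homogeneous of smaller weight than $Y$, then }\Lie_XP=0\,.
\end{equation}

A \emph{shear} is an operator
\[
N=X\otimes\tau+Y\otimes\vartheta\,,\qquad \tau=\sum\tau_i\,df_i\,,\quad \vartheta=\sum\vartheta_i\,df_i\,.
\]
The product of two shears is zero. Shears act on tensors as derivations, and $NP=\bigl(\vartheta(A)-\tau(B)\bigr)X\wedge Y$ if $P$ has the symbol $(A,B)$. The other two hypotheses involve an integer $d$.
\begin{itemize}
\item[(B)] There are $8-d$ polynomial invariant bivectors $P_j$ whose symbols $(A_j,B_j)$ are linearly independent off a thin set. At some point where they are independent, the equations
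\begin{equation}\label{pic}
\vartheta(A_j)=\tau(B_j)\qquad\mbox{for all }j
\end{equation}
have two solutions such that the covectors $\tau',\vartheta',\tau'',\vartheta''$ are independent.
\item[(C)] At each point of a non-empty open set there are $d$ independent shears which annihilate the values of all polynomial invariants.
\end{itemize}
For the Euler top $d=2$, and (B) and (\ref{pic}) are void.

Choose $d$ linearly independent solutions $N_1,\dots,N_d$ of (\ref{pic}) with coefficients in $\R$. Consider local frames $X,Y,Z_1,\dots,Z_4$ with $Z_if_j=\delta_{ij}$. In all such frames the $N_\alpha$ have the same matrices, with entries in $\R$. Call the frame \emph{adapted} if
\[
P_j=\sum_i\bigl(A_j(f_i)\,X+B_j(f_i)\,Y\bigr)\wedge Z_i\qquad\mbox{for all }j\,.
\]

\begin{prop}\label{main}
Assume (A), (B) and (C). Adapted frames exist near every point outside a thin set. The components of a polynomial invariant in an adapted frame belong to $\R$ and do not depend on the frame. This identifies the polynomial invariants of type $(p,q)$ with the module
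\begin{equation}\label{mod}
\bigl\{\,t\in\R\otimes(\C^n)^{\otimes p}\otimes(\C^{n*})^{\otimes q}\ :\ N_1t=\dots=N_dt=0\,\bigr\}.
\end{equation}
The identification respects tensor products, contractions and permutations of indices. The same holds for invariants which are real analytic on $\mathbb R^n$, if $\R$ in (\ref{mod}) is replaced by the ring of analytic first integrals.
\end{prop}
\pf
\emph{1. Frames.} Off a thin set we can choose regular fields $Z_i$ in a Zariski neighbourhood of a given point. Then $P_j$ differs from the required expression by $\kappa_jX\wedge Y$. Replacing $Z_i$ by $Z_i+\tau_iX+\vartheta_iY$ subtracts $\vartheta(A_j)-\tau(B_j)$ from $\kappa_j$. Where the symbols are independent we can therefore make all $\kappa_j$ zero.

Two adapted frames differ by $1+N=\exp N$, where $N$ solves (\ref{pic}). On a dense open set $N$ is a combination of the $N_\alpha$. So a tensor annihilated by the $N_\alpha$ has the same components in all adapted frames.

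\emph{2. The Lie derivative.} The fields $[X,Z_i]$ kill all $f_j$. Hence, in terms of components, $\Lie_Xt=X(t)+N_Xt$ for some shear $N_X$. In an adapted frame the invariants $P_j$ have components in $\R$, so $N_XP_j=0$ and $N_X$ solves (\ref{pic}). Thus
\begin{equation}\label{lie}
\Lie_Xt=X(t)\qquad\mbox{whenever}\qquad N_1t=\dots=N_dt=0\,.
\end{equation}

\emph{3. Necessity.} The shears in (C) annihilate the $P_j$. They therefore solve (\ref{pic}), and at a general point they span all solutions. Hence every polynomial invariant satisfies $N_\alpha T=0$ on an open set, and so everywhere.

\emph{4. First integrals.} Let $g$ be a homogeneous polynomial first integral of positive weight. By step 3, $Y(g)\vartheta=0$ for all solutions of (\ref{pic}), so $Yg=0$ by (B). Then $dg=\sum g_i\,df_i$, where the $g_i$ are regular off a thin set. They are therefore polynomial first integrals of smaller weight. Contracting with $E$ and using induction gives $g\in\R$.

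\emph{5. The isomorphism.} By steps 1 and 3, the components of a polynomial invariant are well defined and regular off a thin set. So they are polynomials. By (\ref{lie}) and step 4 they lie in $\R$. Conversely, by step 1 an element of (\ref{mod}) defines a tensor field which is regular off a thin set, and so polynomial. It is invariant by (\ref{lie}).

\emph{6. Analytic invariants.} An analytic invariant $T$ extends to a connected complex neighbourhood of $\mathbb R^n$. Since $X$ is homogeneous, the terms of a given weight in the Taylor series of $T$ at the origin form a polynomial invariant. So $N_\alpha T=0$ near the origin, and hence on the whole neighbourhood. Step 5 now applies with holomorphic functions in place of regular ones.
\qed

We shall use the following \emph{basis criterion}. Suppose that some elements of (\ref{mod}) span the solutions of a given symmetry type at a general point, and are independent off a thin set. Then they form a free basis, in both the polynomial and the analytic setting. Indeed, the coefficients of any solution extend across the thin set.

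\subsection{Closed trajectories in complex time}
Hypothesis (C) will come from the next statement.
\begin{prop}\label{mon}
Suppose that along a closed trajectory in complex time there are local coordinates $(u,f)$ with $X=\partial/\partial u_1$. Suppose that continuation round the trajectory replaces each $u_a$ by $u_a+\Pi_a(f)$. Then the shear $N=\sum_a\partial/\partial u_a\otimes d\Pi_a$ annihilates every polynomial invariant at the points of the trajectory.
\end{prop}
\pf The components of an invariant $T$ in these coordinates are constant along the trajectory. So at a given point $T$ has the same components in the coordinates $(u,f)$ and $(u+\Pi(f),f)$. This means that $T$ is fixed by $1+N=\exp N$. Since $N$ acts nilpotently on tensors, $NT=0$.
\qed

\subsection{Invariants of low valence}
Let $\epsilon_0,\epsilon_1,\epsilon_2$ be a basis of $\C^{3*}$, and let $U\subset SL_3$ be the stabiliser of $\epsilon_1$ and $\epsilon_2$. This is the unipotent radical of a parabolic subgroup. Its fixed vectors in the irreducible $GL_3$-module of highest weight $\mu$ form an irreducible module of $GL_1\times GL_2$, of dimension $\mu_2-\mu_3+1$. So the $U$-fixed tensors of type $(p,q)$ form a space of dimension
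\begin{equation}\label{npq}
n_{p,q}=\sum_\mu m_\mu\,(\mu_2-\mu_3+1)\,,
\end{equation}
where $m_\mu$ are the multiplicities in $(\C^3)^{\otimes p}\otimes(\C^{3*})^{\otimes q}$. In particular
\[
n_{1,0}=1\,,\quad n_{1,1}=3\,,\quad n_{0,1}=2\,,\quad n_{0,2}=4\,,\quad n_{0,3}=9\,.
\]
Thus the fixed covariant tensors of valence at most three are spanned by the products of $\epsilon_1,\epsilon_2$ and by $\epsilon=\epsilon_0\wedge\epsilon_1\wedge\epsilon_2$.

Now let $n=6$, and let $\theta_1,\theta_2$ be the covectors of the frame dual to $X,Y$. At a point as in (B), identify the cotangent space with $\C^2\otimes\C^{3*}$ by
\begin{equation}\label{prod}
\theta_i=e_i\otimes\epsilon_0\,,\qquad (\tau',\vartheta')=(e_1,e_2)\otimes\epsilon_1\,,\qquad(\tau'',\vartheta'')=(e_1,e_2)\otimes\epsilon_2\,.
\end{equation}
The two shears act only on the second factor, where they generate $U$. So the tensors of type $(p,q)$ which they annihilate form a space of dimension $2^{p+q}n_{p,q}$. For type $(0,3)$ this space consists of the combinations of products of the $df_i$ and of the tensors
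\begin{equation}\label{ceps}
c\otimes\epsilon\,,\qquad c\in(\C^2)^{\otimes3}\,.
\end{equation}
The tensor (\ref{ceps}) is skew-symmetric exactly when $c$ is symmetric. By semicontinuity, dimensions computed at one such point bound those at a general point from above.

Call a tensor \emph{elementary} if it can be obtained from $f_i,X,Y,\Omega,\mathcal E$ by tensor algebra, exterior differentiation and Lie or Schouten brackets.

\begin{prop}\label{low}
Let $n=6$ and assume (A), (B) and (C). The following are free bases of the modules of invariants:
\begin{itemize}
\item $X,Y$ for vector fields;
\item $df_i$ and $df_i\otimes df_j$ for types $(0,1)$ and $(0,2)$;
\item $X\wedge Y$ and the $P_j$ for bivectors.
\end{itemize}
A bivector with non-zero symbol is not elementary. An elementary 3-form is a combination of the $df_i\wedge df_j\wedge df_k$.
\end{prop}
\pf The first two items follow from the dimensions $2n_{1,0}=2$, $2n_{0,1}=4$, $4n_{0,2}=16$ and the basis criterion. If $P$ is an invariant bivector, the fields $P\,df_i$ are invariant, so they are combinations of $X$ and $Y$. The resulting pair $(A,B)$ is annihilated by all solutions of (\ref{pic}). At a general point it is therefore a combination of the $(A_j,B_j)$, and the criterion applies again.

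Every field $g_1(f)X+g_2(f)Y$ preserves $f_i,X,Y,\Omega,\mathcal E$, and hence every elementary tensor $T$. Since $\Lie_XT=\Lie_YT=0$, this means that $(X\otimes dg_1+Y\otimes dg_2)T=0$. So $T$ is annihilated by all shears. A bivector with a symbol has this property only if the symbol is zero. A 3-form has it only if it contains neither $\theta_1$ nor $\theta_2$.
\qed

Contraction with $\Omega$ identifies invariant $k$-vectors with invariant $(6-k)$-forms. So among forms and multivector fields only the middle degree three is left open by Proposition \ref{low}.

\section{The Euler case}
Assume that the moments of inertia are distinct. A complex rescaling of the momenta gives
\[
X=x_2x_3\,\partial_1+x_3x_1\,\partial_2+x_1x_2\,\partial_3\,,\qquad f_1=x_1^2-x_3^2\,,\qquad f_2=x_2^2-x_3^2\,.
\]
The field $X$ vanishes only on the coordinate axes, and (A) holds.

The functions $s=x_3^2$ and $w=x_1x_2x_3$ satisfy $w^2=s(s+f_1)(s+f_2)$ and $\dot s=2w$. A loop on this elliptic curve, run twice, lifts to a closed trajectory. By Proposition \ref{mon} with $u=\int ds/2w$, the shears $X\otimes d\Pi_1$ and $X\otimes d\Pi_2$ annihilate all invariants, where $\Pi_1,\Pi_2$ are the basic periods. The periods are independent functions of $f$, because they are homogeneous of non-zero weight and their ratio is not constant. This proves (C), and we may take $N_i=X\otimes df_i$.

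\begin{prop}
The invariants of type $(p,q)$ of the Euler top form a free module of rank $n_{p,q}$. They are the linear combinations, with first integrals as coefficients, of tensors built from $df_1$, $df_2$, $\Omega$, $\mathcal E$ and the identity by products, contractions and permutations of indices.
\end{prop}
\pf The matrices $N_i$ are constant and generate $U$, with $\epsilon_i=df_i$. So (\ref{mod}) is free, and a basis is given by $U$-fixed constant tensors. Such a tensor defines an $SL_3$-equivariant regular map on the set of pairs of independent covectors. The complement of this set is thin, so the map is polynomial (this is the transfer argument of \cite{gro}). By the first fundamental theorem for $SL_3$ \cite{weyl}, it is built from the two covectors, the identity and the two volume tensors. By (\ref{jac}), the latter are constant multiples of $\Omega$ and $\mathcal E$.
\qed

\section{The Lagrange case}
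We take the equations in the form used in \cite{ts24}, with $a\ne0$. Put $\Gamma=a\gamma/2$ and $e=(0,0,1)$, and rescale time. Then
\[
\dot M=e\times\Gamma\,,\qquad\dot\Gamma=M\times\Gamma\,.
\]
In terms of the standard Lax vector $L(\lambda)=\lambda^2e+\lambda M+\Gamma$, see \cite{gz}, we have
\[
XL=(\lambda e+M)\times L\,,\qquad YL=e\times L\,,\qquad
F(\lambda)=(L,L)=\lambda^4+c_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4\,.
\]
The integrals are $c_1,\dots,c_4$, and $Y$ has weight 0. Both bivectors in (A) have weight 1. The $(M_1,M_2)$ component of $X\wedge Y$ is the irreducible polynomial $\Gamma_1M_2-\Gamma_2M_1$. The $(M_1,\Gamma_1)$ component is non-zero and does not contain $M_1$. So (A) holds.

We identify a vector field on the space of integrals with the corresponding variation of $F$, a polynomial in $\lambda$ of degree at most three.

\subsection{Invariant tensor fields of type (2,0)}
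For $j=0,1,2$ define a bivector $P_j$ by
\[
\{L_\alpha(\lambda),L_\beta(\mu)\}_j=\frac12\sum_\kappa\varepsilon_{\alpha\beta\kappa}\,\frac{\lambda^jL_\kappa(\mu)-\mu^jL_\kappa(\lambda)}{\lambda-\mu}\,.
\]
These are the three known linear Poisson structures of the top \cite{mt,ts08}. From $L(\lambda)-L(\mu)=(\lambda-\mu)\bigl((\lambda+\mu)e+M\bigr)$ we get $P_j\,dF(\mu)=\mu^j(X+\mu Y)$. So $P_j$ has the symbol $(\lambda^j,\lambda^{j+1})$. Its weight is $j-3$, and it is invariant by (\ref{test}).

Define a vector field $D$ by $DL=\partial L/\partial\lambda$, that is, $DM=2e$ and $D\Gamma=M$. Then
\begin{equation}\label{DE}
\Lie_XD=-Y\,,\qquad\Lie_XE=-X\,,\qquad DF=F'\,,\qquad EF=F^*:=4F-\lambda F'\,.
\end{equation}
This gives three more invariants,
\[
P_3=Y\wedge D\,,\qquad P_4=X\wedge D+Y\wedge E\,,\qquad P_5=X\wedge E\,,
\]
with the symbols $(0,F')$, $(F',F^*)$ and $(F^*,0)$.

Equations (\ref{pic}) for $P_0,P_1,P_2$ say that $\tau(\varphi)=\ell(\varphi)$ and $\vartheta(\varphi)=\ell(\lambda\varphi)$ for one linear functional $\ell$ on polynomials of degree at most four. The other three equations become
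\begin{equation}\label{ell}
\ell(qF'-2q'F)=0\qquad\mbox{for}\quad q=1,\lambda,\lambda^2\,.
\end{equation}
They are dependent only if $F$ is a perfect square, and such $F$ form a thin set.

The polynomials in (\ref{ell}) span the tangent space to the $SL_2$-orbit of the binary quartic $F$. So $\ell$ may be taken to be the differential of either classical invariant
\[
I_2=12c_0c_4-3c_1c_3+c_2^2\,,\qquad I_3=72c_0c_2c_4+9c_1c_2c_3-27c_0c_3^2-27c_1^2c_4-2c_2^3\,.
\]
The two shears are
\begin{equation}\label{NL}
N_I=\sum_{i=1}^4\left(\frac{\partial I}{\partial c_i}\,X+\frac{\partial I}{\partial c_{i-1}}\,Y\right)\Big|_{c_0=1}\otimes dc_i\,,\qquad I=I_2,I_3\,.
\end{equation}
At $F=\lambda^4+1$ their pairs $(\tau,\vartheta)$ are proportional to $(dc_4,dc_1)$ and $(dc_2,dc_3)$. Hence (B) holds with $d=2$.

\begin{prop}
Proposition \ref{main} holds for the Lagrange top with the two shears (\ref{NL}). The module of invariants of type $(p,q)$ has rank $2^{p+q}n_{p,q}$. The invariant bivectors have the free basis $X\wedge Y,P_0,\dots,P_5$.
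\end{prop}
\pf It remains to check (C); the rest follows from Section 1.3. Put $M_+=M_1+iM_2$ and $\Gamma_+=\Gamma_1+i\Gamma_2$, and let $s=-\Gamma_+/M_+$ and $w=L_3(s)$. Then
\[
w^2=F(s)\,,\qquad\dot s=iw\,,\qquad\dot M_+=-isM_+\,.
\]
The values of $s,w,c_i$ and $M_+\ne0$ determine $L$: they give $L_3$ and $L_1+iL_2$, and $L_1-iL_2=(F-L_3^2)/(L_1+iL_2)$. In the coordinates
\[
u_1=\int\frac{ds}{iw}\,,\qquad u_2=\log M_++\int\frac{s\,ds}{w}
\]
we have $X=\partial/\partial u_1$ and $Y=i\,\partial/\partial u_2$.

Take a loop on the curve with periods $\Pi=\oint ds/iw\ne0$ and $\Theta=\oint s\,ds/w$. If $\Theta\in2\pi i\,\mathbb Q$, a multiple of the loop lifts to a closed trajectory. By Proposition \ref{mon}, the shear $N=X\otimes d\Pi-iY\otimes d\Theta$ satisfies $NT=0$ on the hypersurfaces $\Theta\in2\pi i\,\mathbb Q$, for every polynomial invariant $T$.

The flow of $D$ shifts $\lambda$ and changes $\Theta$ at the constant non-zero rate $-i\Pi$. It therefore carries any point to one where $\Theta=0$ and $d\Theta\ne0$. The hypersurfaces accumulate there, so $NT=0$ on an open set. Analytic continuation back along the flow gives $NT=0$ near the initial point. Two basic loops give independent $d\Pi$, as in Section 2, and (C) follows.
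\qed

For example, the invariant operators of type $(1,1)$ form a module of rank 12. The identity and the products $X\otimes dc_i$, $Y\otimes dc_i$ account for only nine of them.

\subsection{Invariant tensor fields of type (3,0)}
For a polynomial $\varphi=\varphi_0+\varphi_1\lambda+\varphi_2\lambda^2+\varphi_3\lambda^3$ with coefficients in $\R$ put
\[
S(\varphi)=(\varphi_0P_0+\varphi_1P_1+\varphi_2P_2)\wedge D-\varphi_3\,P_2\wedge E\,.
\]
\begin{prop}
The invariant trivectors of the Lagrange top form a free module of rank eight. A basis consists of the four fields $\mathcal E\,dc_i\,dc_j\,dc_k$ and of
\begin{align*}
T_1&=P_1\wedge D+P_0\wedge E\,,& T_3&=Y\wedge D\wedge E+S(F')\,,\\
T_2&=P_2\wedge D+P_1\wedge E\,,& T_4&=X\wedge D\wedge E+S(F^*)\,.
\end{align*}
No non-zero combination of $T_1,\dots,T_4$ is elementary.
\end{prop}
\pf Let $[\varphi]=X\wedge Y\wedge Z$, where $Z$ is any local field with $ZF=\varphi$. By (\ref{DE}),
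\begin{align*}
\Lie_X(P_j\wedge D)&=[\lambda^j]\,,&\Lie_X(Y\wedge D\wedge E)&=-[F']\,,\\
\Lie_X(P_j\wedge E)&=-[\lambda^{j+1}]\,,&\Lie_X(X\wedge D\wedge E)&=-[F^*]\,,
\end{align*}
for $j=0,1,2$. So $\Lie_XS(\varphi)=[\varphi]$, and all $T_i$ are invariant.

By (\ref{ceps}) the rank is $4+4$. The fields $\mathcal E\,dc_i\,dc_j\,dc_k$ are constant multiples of the $[\lambda^j]$. It remains to show that the $T_i$ are independent modulo these, off a thin set.

Modulo the $[\lambda^j]$, write $T_i=X\wedge\alpha_i+Y\wedge\beta_i$. Let $\delta_j$ be the variation $\lambda^j$, and put $\delta_{jk}=\delta_j\wedge\delta_k$. On the plane $c_1=c_2=0$ we have $F'=4\delta_3+c_3\delta_0$ and $F^*=3c_3\delta_1+4c_4\delta_0$, so that
\begin{gather*}
\alpha_1=4\delta_{13}+2c_3\delta_{01}\,,\qquad\alpha_2=4\delta_{23}-c_3\delta_{02}-4c_4\delta_{01}\,,\\
\alpha_3=4c_3\delta_{03}+12c_3\delta_{12}+16c_4\delta_{02}\,,\qquad
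\alpha_4=0\,,\qquad\beta_4=(4c_4\delta_1+3c_3\delta_2)\wedge(4\delta_3+c_3\delta_0)\,.
\end{gather*}
Thus the four pairs $(\alpha_i,\beta_i)$ are independent at every non-zero point of the plane. Their maximal minors are homogeneous. A non-constant common factor of the minors would be homogeneous too, and would vanish at a non-zero point of the plane. So there is no such factor, and the basis criterion applies. The last claim follows from Proposition \ref{low}.
\qed

The components of $P_0,P_1,D,E$ have degree at most one. So $\iota_{T_1}\Omega$ is an invariant 3-form with coefficients of degree at most two which is not a combination of the $dc_i\wedge dc_j\wedge dc_k$. This corrects the statement on 3-forms in Proposition 2 of the arXiv version of \cite{ts24}. The trivector in Proposition 4 of that paper leads to the same conclusion after contraction with $\Omega$.

A symmetric top with moments of inertia $J_1=J_2$ and $J_3$ has the field $X+(J_1/J_3-1)M_3Y$. For $\kappa\ne-1/2$, the polynomial automorphism $L(\lambda)\mapsto L(\lambda+\kappa M_3)$ maps $X$ to $X-\kappa(1+2\kappa)^{-1}M_3Y$. So the classification carries over to all such tops with $J_3\ne2J_1$. The exception is real: for $J_3=2J_1$ the field $D$ is an additional symmetry.

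\section{The case of Kovalevskaya}
We start from the equations of \cite{ts24}, with $a\neq0$, and use the polynomial coordinates
\[
x,y=M_1\pm iM_2\,,\quad\xi=x^2-a(\gamma_1+i\gamma_2)\,,\quad\eta=y^2-a(\gamma_1-i\gamma_2)\,,\quad r=2M_3\,,\quad z=a\gamma_3\,.
\]
The integrals $h,l,m,k$, of weights $2,3,4,4$, are given by $k=\xi\eta$ and
\begin{equation}\label{G}
G(t)=ht^2-2lt+m=\bigl((x+y)t-xy\bigr)^2+(rt-z)^2-\xi(t-y)^2-\eta(t-x)^2\,.
\end{equation}
Here $h/2$ is the Hamiltonian, $l=2a(M,\gamma)$ and $m+k=a^2(\gamma,\gamma)$.

Let $P_c$ be the canonical Poisson bivector on $e^*(3)$. Put $Q_{-1}=P_c/2i$, $X=Q_{-1}dh$ and $Y=Q_{-1}dk$. Then $X$ is the field of the top divided by $i$, and $Y$ has weight 3. With
\[
\rho_1=rx-z\,,\qquad\rho_2=ry-z\,,\qquad\sigma=(x+y)z-rxy
\]
we have
\[
X(x,y,\xi)=(\rho_1,\,-\rho_2,\,2r\xi)\,,\qquad Y(x,y,\xi)=(-\xi\rho_2,\,\eta\rho_1,\,2\xi\sigma)\,.
\]
The $(x,y)$ and $(x,\xi)$ components of $X\wedge Y$ are $J$ and $2\xi K$, where
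\[
J=\eta\rho_1^2-\xi\rho_2^2\,,\qquad K=\sigma\rho_1+r\xi\rho_2\,.
\]
They are coprime, since $J$ is irreducible and $\xi K$ does not contain $\eta$. Both bivectors in (A) have weight 4, so (A) holds.

\subsection{Invariant tensor fields of type (2,0)}
By (\ref{jac}), the functions $(x,y,h,l,m,k)$ are local coordinates where $J\ne0$. So there is a unique rational bivector with a given symbol and a given component $\{x,y\}$. We define $Q_0,Q_1,Q_2$ by the table below, which also lists the symbols of the known invariants $Q_{-1}$ and $X\wedge E$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
Q&Q\,dh&Q\,dl&Q\,dm&Q\,dk&-2\{x,y\}\\ \hline
Q_{-1}&X&0&-Y&Y&\\
Q_0&0&Y-\frac h2X&-lX&0&r(x+y)\\
Q_1&2Y-hX&-\frac l2X&0&0&-z(x+y)\\
Q_2&2lX&mX+\frac h2Y&lY&0&2xyz+\xi\rho_2+\eta\rho_1\\
X\wedge E&2hX&3lX&4mX&4kX&
\end{array}
\]
The three new symbols are modelled on the multi-Hamiltonian structures of the Mumford systems \cite{van}.

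\begin{prop}
The bivectors $Q_0,Q_1,Q_2$ are polynomial and invariant.
\end{prop}
\pf They are regular where $J\ne0$. Since $\{x,k\}=0$, we have $\{x,\xi\}=\xi v$ and $\{x,\eta\}=-\eta v$ with a rational function $v$. Differentiate (\ref{G}) at fixed $t$ and then put $t=z/r$:
\[
z^2dh-2rz\,dl+r^2dm=-2(\sigma\rho_2+r\eta\rho_1)\,dx-2K\,dy-\rho_2^2\,d\xi-\rho_1^2\,d\eta\,.
\]
Taking the bracket with $x$ gives
\begin{equation}\label{key}
z^2\{x,h\}-2rz\{x,l\}+r^2\{x,m\}=-2\{x,y\}\,K+v\,J\,.
\end{equation}
We evaluate the left side from the table, using
\begin{gather*}
hz-lr=(x+y)\sigma+\xi\rho_2+\eta\rho_1\,,\qquad lz-mr=xy\sigma+\xi y\rho_2+\eta x\rho_1\,,\\
\rho_1+\rho_2+2z=r(x+y)\,,\qquad x\rho_2+y\rho_1=rxy-\sigma\,.
\end{gather*}
For $Q_0$, $Q_1$, $Q_2$ respectively, it equals
\begin{align*}
2rz\xi\rho_2+r\rho_1(hz-lr)&=r(x+y)K+rJ\,,\\
-2z^2\xi\rho_2-z\rho_1(hz-lr)&=-z(x+y)K-zJ\,,\\
2z\rho_1(lz-mr)+r\xi\rho_2(hz-lr)&=(2xyz+\xi\rho_2+\eta\rho_1)K+(2xz-\sigma)J\,.
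\end{align*}
So $v=r$, $-z$ and $2xz-\sigma$, and $\{x,\xi\}$ is a polynomial.

Where $\xi K\ne0$, the functions $(x,\xi,h,l,m,k)$ are local coordinates, and all their mutual brackets are now known to be polynomials. So the $Q_j$ are regular off the thin set $J=\xi K=0$, and hence polynomial. The weight of $Q_j$ is $j<3$, and (\ref{test}) gives invariance.
\qed

For the five bivectors of the table, equations (\ref{pic}) read
\begin{equation}\label{NK}
\begin{gathered}
\tau_k-\tau_m=\vartheta_h\,,\qquad\tau_l=-\tfrac h2\vartheta_l-l\vartheta_m\,,\qquad2\tau_h=-h\vartheta_h-\tfrac l2\vartheta_l\,,\\
\tfrac h2\tau_l+l\tau_m=2l\vartheta_h+m\vartheta_l\,,\qquad2h\vartheta_h+3l\vartheta_l+4m\vartheta_m+4k\vartheta_k=0\,.
\end{gathered}
\end{equation}
Eliminate $\tau_k,\tau_l,\tau_h$ by the first three equations. The remaining two have the coprime minors $4kl$ and $6l^2-2h(m+h^2/4)$. So the symbols are independent off a thin set. Three polynomial solutions $N_1,N_2,N_3$ are obtained by letting $(\vartheta_h,\vartheta_l,\vartheta_m)$ run over the standard basis multiplied by $4kl$.

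At $(h,l,m,k)=(0,1,0,1)$ a basis of solutions $(\tau,\vartheta)$ is
\begin{equation}\label{pt}
(\tau',\vartheta')=(2dm+3dk,\ dh)\,,\qquad(\tau'',\vartheta'')=(-dl,\ dm)\,,\qquad(dh,\ 3dk-4dl)\,.
\end{equation}
Thus (B) holds with $d=3$.

\begin{prop}
Proposition \ref{main} holds for the Kovalevskaya top with the three shears defined by (\ref{NK}). The invariant bivectors have the free basis
\[
Q_{-1}\,,\quad Q_0\,,\quad Q_1\,,\quad X\wedge E\,,\quad Q_2\,,\quad X\wedge Y\,,
\]
of weights $-1,0,1,1,2,4$.
\end{prop}
\pf We have to check (C). We use Kovalevskaya's theorem \cite{kow,gol}. In our notation it states that the algebraic functions
\[
s_{1,2}=\frac{\rho_1\rho_2\pm\sqrt{(G(x)-x^4)(G(y)-y^4)}}{(x-y)^2}
\]
together with $h,l,m,k$ are independent, and satisfy
\[
\dot s_1=\frac{2w_1}{s_1-s_2}\,,\qquad\dot s_2=\frac{2w_2}{s_2-s_1}\,,\qquad w_j^2=\Phi(s_j)\,,
\]
where $\Phi(s)=(s^2-k)\bigl((2s+h)(s^2+m)-l^2\bigr)$. Hence $X=\partial/\partial u_1$ in the Abel coordinates
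\[
u_1=\sum_j\int^{s_j}\frac{s\,ds}{2w}\,,\qquad u_2=\sum_j\int^{s_j}\frac{ds}{2w}\,.
\]
Let $\Pi,\Theta\in\C^4$ be the vectors of basic periods of these two differentials.

\emph{1. The components of $\Theta$ are local coordinates on the space of integrals at a general point.} After a shift of $s$, every quintic with leading coefficient 2 has the form $\Phi$. So at a general point the four partial derivatives of $\Phi$ with respect to $h,l,m,k$, together with $\Phi'$, form a basis of the polynomials of degree at most four.

Suppose that a variation $\delta$ gives $\delta\Theta=0$. The differential $\delta\Phi\,ds/w^3$ has no residues and no periods, so it is exact. The differential $\Phi'ds/w^3$ is exact as well. Subtract a multiple of $\Phi'$ from $\delta\Phi$ to get a polynomial $p$ of degree at most three. An odd primitive of $p\,ds/w^3$ has at most simple poles at the finite branch points, so it equals $q(s)/w$ with a polynomial $q$. Then $p=q'\Phi-q\Phi'/2$, which has degree $\deg q+4$ unless $q=0$. So $p=0$, and hence $\delta=0$.

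\emph{2. Closed trajectories.} For $\nu\in\C^4$ put
\[
N_\nu=X\otimes d(\nu,\Pi)+\frac{\partial}{\partial u_2}\otimes d(\nu,\Theta)\,.
\]
The phase variables are algebraic functions on the family of Jacobians of the curves $w^2=\Phi(s)$. They define a local isomorphism from a finite unramified cover of a Zariski open subset $W$ of this family to the phase space.

Take a point of $W$ and $\nu\in\mathbb Z^4$ with $(\nu,\Theta)=0$. The trajectory $u+(t,0)$ on the Jacobian closes at $t=(\nu,\Pi)$. It leaves $W$ only for a discrete set of $t$, which the time path can avoid. A multiple of this loop lifts to the cover and gives a closed trajectory of the top. By Proposition \ref{mon}, $N_\nu T=0$ at the corresponding point for every polynomial invariant $T$.

\emph{3. Passage to complex $\nu$.} Over a small ball with coordinates $(u,\Theta)$, consider the connected manifold of pairs (point, $\nu$) with $(\nu,\Theta)=0$. The tensor $N_\nu T$ is holomorphic on it and vanishes whenever $\nu$ is rational. For real $\nu$ the condition $(\nu,\Theta)=0$ consists of two real equations in four unknowns. So the manifold contains a pair with real $\nu\ne0$, say with $\nu_4\ne0$. Near this pair $(u,\Theta_1,\Theta_2,\Theta_3,\nu)$ are coordinates. Hence $N_\nu T$ vanishes there for all real $\nu$, and therefore identically.

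By step 1 the map $\nu\mapsto N_\nu$ is injective. So at every point of the ball we obtain a three-dimensional space of shears, which is (C). The basis is given by Proposition \ref{low}.
\qed

The list in \cite{ts24} consists of Poisson bivectors with cubic entries, and for each of them $P\,dl$ is a multiple of $X$. So $Q_0$ and $Q_2$ do not belong to the module which they generate. We do not require the Jacobi identity here.

\subsection{Invariant tensor fields of types (0,3) and (3,0)}
\begin{prop}
For the Kovalevskaya top the invariants of type $(0,3)$ have the free basis $df_i\otimes df_j\otimes df_k$, where $f=(h,l,m,k)$. The invariant trivectors have the free basis $\mathcal E\,df_i\,df_j\,df_k$, $i<j<k$.
\end{prop}
\pf It is enough to show that the third shear in (\ref{pt}) annihilates no non-zero tensor (\ref{ceps}). Its pair $(\tau,\vartheta)$ equals $(\vartheta',\ \tau'+4\tau''-2\vartheta'')$. In the notation (\ref{prod}) it sends $\theta_i$, up to a common sign, to $Re_i\otimes\epsilon_1+Se_i\otimes\epsilon_2$, where
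\[
R=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&4\\0&-2\end{pmatrix}.
\]
Let $R_{(j)}$ and $S_{(j)}$ denote the actions on the $j$-th factor of $(\C^2)^{\otimes3}$. Suppose that $c\otimes\epsilon$ is annihilated. The coefficients of $\epsilon_1\otimes\epsilon_1\otimes\epsilon_2$ and $\epsilon_1\otimes\epsilon_2\otimes\epsilon_1$ give $R_{(1)}c=R_{(2)}c=R_{(3)}c$. In the same way $S_{(1)}c=S_{(2)}c=S_{(3)}c$. Operators on different factors commute, so
\[
R_{(1)}S_{(1)}c=S_{(2)}R_{(3)}c=S_{(1)}R_{(1)}c\,.
\]
Since $\det(RS-SR)=-12$, we get $c=0$. The basis criterion and contraction with $\mathcal E$ finish the proof.
\qed

In particular $T\,df_i\,df_j=0$ for every invariant trivector $T$. So the Lagrange trivectors $T_1,\dots,T_4$ have no skew-symmetric analogue for the Kovalevskaya top, in any degree.

\section{Conclusion}
For the three tops, the differential equation (\ref{inv}) is equivalent to the linear algebraic system (\ref{mod}). Its matrices are $X\otimes df_i$ in the Euler case, (\ref{NL}) in the Lagrange case, and the solutions of (\ref{NK}) in the Kovalevskaya case. We have solved this system explicitly for all tensors in the first case, and for all forms and multivector fields in the other two. For the remaining types, generators are the syzygies of a known polynomial matrix, and we have not listed them. Nor have we determined which invariant bivectors satisfy the Jacobi identity.

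Analyticity cannot be weakened to smoothness. Let $\phi$ be an angle variable with non-constant frequency $\omega$, and let $\chi$ be a smooth first integral supported near a Liouville torus. Then $\chi\,d\phi\wedge d\omega$ is a smooth invariant on the whole phase space, of the kind studied in \cite{bog96}. It is not a combination of the $df_i\wedge df_j$, which is impossible for an analytic invariant by Proposition \ref{low}.

\begin{thebibliography}{99}
\bibitem{bog96} O.I. Bogoyavlenskij, Theory of tensor invariants of integrable Hamiltonian systems. I. Incompatible Poisson structures, Commun. Math. Phys. 180 (1996), 529--586.
\bibitem{cr} G. Casale, J. Roques, Dynamics of rational symplectic mappings and difference Galois theory, arXiv:0803.3951.
\bibitem{gz} L. Gavrilov, A. Zhivkov, The complex geometry of Lagrange top, arXiv:solv-int/9809012.
\bibitem{gol} V.V. Golubev, Lectures on Integration of the Equations of Motion of a Rigid Body about a Fixed Point, Israel Program for Scientific Translations, 1960.
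\bibitem{gro} F.D. Grosshans, Algebraic Homogeneous Spaces and Invariant Theory, Lecture Notes in Math. 1673, Springer, 1997.
\bibitem{kow} S. Kowalevski, Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe, Acta Math. 12 (1889), 177--232.
\bibitem{koz92} V.V. Kozlov, Tensor invariants of quasihomogeneous systems of differential equations, and the Kovalevskaya--Lyapunov asymptotic method, Math. Notes 51 (1992), 138--142.
\bibitem{koz19} V.V. Kozlov, Tensor invariants and integration of differential equations, Russian Math. Surveys 74 (2019), 111--140.
\bibitem{mt} C. Morosi, G. Tondo, The quasi-bi-Hamiltonian formulation of the Lagrange top, arXiv:nlin/0201028.
\bibitem{ts08} A.V. Tsiganov, On bi-hamiltonian geometry of the Lagrange top, arXiv:0802.3951.
\bibitem{ts24} A.V. Tsiganov, On tensor invariants for integrable cases of Euler, Lagrange and Kovalevskaya rigid body motion, arXiv:2410.10109; Izv. Math. 89 (2025), 372--398.
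\bibitem{ts25} A.V. Tsiganov, On tensor invariants of the Clebsch system, arXiv:2504.14867.
\bibitem{ts26} A.V. Tsiganov, From Jacobi and Lie to tensor invariants: two-term complete systems and Poisson geometry, arXiv:2611.35428.
\bibitem{van} P. Vanhaecke, Integrable Systems in the Realm of Algebraic Geometry, Lecture Notes in Math. 1638, Springer, 2001.
\bibitem{weyl} H. Weyl, The Classical Groups, Princeton University Press, 1939.
\bibitem{zhao} Z. Zhao, S. Shi, W. Li, Z. Xu, K. Huang, Spectral obstructions to invariant tensor fields in dynamical systems, arXiv:2603.07210.
\bibitem{zig} S.L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, Funct. Anal. Appl. 16 (1982), 181--189.
\end{thebibliography}

\end{document}
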